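\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_{\mathrm{fin}}}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Om}{\mathcal O}
\newcommand{\NCM}{\mathbf{NCM}}
\newcommand{\LO}{\mathbf{LO}}
\newcommand{\LC}{\mathbf{LC}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
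\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[A lower bound for Galois orbits of newforms]{A short proof of the lower bound for the number of Galois orbits of newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Galois orbits of newforms, local types, normal basis}
\subjclass[2020]{Primary: 11F11, Secondary: 11F70}

\begin{abstract}
  Dieulefait, Pacetti and Tsaknias bounded from below the number of
  non-CM Galois orbits of newforms in $S_k(\Gamma_0(N))$, for $k$ large
  and $N$ a prime power or square-free. We give a short proof which
  works for every $N$. The newforms are produced from the normal basis
  theorem and the classical dimension formula, with no trace formula,
  and no supercuspidal root number is computed. The bound improves when
  the exponent of $2$ in $N$ is even and at least $8$. This accounts for
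  the twelve orbits observed in level $256$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

According to Maeda's conjecture, any two newforms of level one and the
same weight are Galois conjugate. In higher level, the behaviour of two
newforms at a ramified prime can prevent this. Write $\NCM(N,k)$ for the
number of Galois orbits of newforms in $S_k(\Gamma_0(N))$ without
complex multiplication; weights are even throughout. The computations of
Tsaknias \cite{Tsa} suggest that this number stabilizes as $k$ grows.
Dieulefait, Pacetti and Tsaknias \cite{DPT} proved that
\begin{equation}\label{eq:DPT}
  \prod_{p\mid N}\LO(p^{v_p(N)})\le \NCM(N,k)
\end{equation}
for large $k$, provided that $N$ is a prime power or square-free. Here
$\LO(p^n)$ counts the pairs formed by a Galois orbit of inertial types
of level $p^n$ and a compatible minimal Atkin--Lehner sign.

Their proof lists the types and then finds the signs allowed by each of
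them. At $p=2$ this requires root number computations in
$\GL_2(\F_3)$-extensions of $\Q_2$. The existence of the newforms is
then quoted, according to the case, from Weinstein \cite{Wei} or from
the trace formula results of Martin \cite{Mar} and Kim, Shin and
Templier \cite{KST}.

We use one invariant instead of two. The \emph{local class} of a newform
at $p$ is its inertial type if the local component is a principal
series, and is the local component itself otherwise. Let $\LC(p^n)$ be
the number of Galois orbits of local classes of level $p^n$. We prove
(Theorem~\ref{thm:main}) that for every $N$ and all large $k$
\begin{equation}\label{eq:main}
  \prod_{p\mid N}\LO(p^{v_p(N)})\le\prod_{p\mid N}\LC(p^{v_p(N)})\le \NCM(N,k).
\end{equation}

Section~\ref{sec:local} recalls the standard local theory and counts
local classes (Theorem~\ref{thm:count}). The count serves only to make
\eqref{eq:main} explicit, and the proof of \eqref{eq:main} does not use
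it. Quadratic twists take the place of the classification of the
exceptional representations at $2$.

Section~\ref{sec:forms} attaches classes to newforms. The first
inequality in \eqref{eq:main} is then formal: a class determines a type
and a sign, and we never need to know which sign.

Section~\ref{sec:existence} shows that any choice of local classes
occurs in large weight. Membership in a class is detected by a
multiplicity, or a difference of two multiplicities, for the two maximal
compact subgroups of $\PGL_2(\Q_p)$. So the problem concerns a finite
group acting on a space of cusp forms. A normal basis of a field of
modular functions shows that this space is a multiple of the regular
representation, up to a piece of bounded dimension.

Some entries for $p=3$ in the table of values of $\LO$ in \cite{DPT}
need correcting (we refer throughout to the arXiv version of 2018).

\begin{example}\label{ex:three}
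  There are four local classes of level $9$: one of principal series,
  two twists of Steinberg and one supercuspidal. Hence $\LO(9)\le4$,
  whereas the table has $9$. Likewise Theorem~\ref{thm:count} and
  Lemma~\ref{lem:LO} give $\LO(27)\le4$, and $\LO(3^n)\le5$ for even
  $n\ge4$, whereas the table has $8$ and $10$. These printed numbers are
  not values of $\LO$, and we do not claim them as lower bounds. The
  stable numbers of orbits observed in \cite{Tsa} in levels $9$, $27$
  and $81$ are $4$, $4$ and $5$, which are our bounds. Every other entry
  of their table is matched or exceeded in Table~\ref{table:LC} below.
\end{example}

The closest earlier method is that of Weinstein \cite{Wei}, who counts
forms of a given inertial type by means of representations of
$\GL_2(\Z_p)$. Bringing in the second maximal compact subgroup lets us
prescribe the signs as well. The local test representations are known:
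they come from Kutzko's construction \cite[\S15]{BH}, from the principal
series types of \cite{Cas,Hen}, and from the subtraction of oldforms,
which amounts to Kottwitz's Euler--Poincar\'e function \cite{Kot}.
Lemma~\ref{lem:normal} is a weak form of the Chevalley--Weil formula
\cite{CW}; statements and arguments of this kind are familiar in
invariant theory (compare \cite{How}). The trace formula gives
asymptotics for far more general groups \cite{Shin}, and exact formulas
for certain supercuspidal components \cite{Kni,KM}. Knightly and Martin
\cite{KM} also sort newforms by the Galois orbits of their local
components, and find the four local orbits for $p\ge5$ and odd $n\ge3$.
We discard CM forms in the same way as \cite{Tsa,DPT}.

\section{Local classes for $\PGL_2$}\label{sec:local}

Put $G=\PGL_2$, and let $\Aa_p$ be the set of infinite-dimensional
irreducible smooth complex representations of $G(\Q_p)$, up to
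isomorphism. The group $\Aut(\C)$ acts on $\Aa_p$ by extension of
scalars, and we call its orbits Galois orbits. By the conductor
$a(\cdot)$ we mean its exponent. We write $\eta$ for the unramified
character of $\Q_p^\times$ of order two, and $\zeta_n$ for a primitive
$n$-th root of unity.

An infinite-dimensional irreducible smooth representation of
$\GL_2(\Q_p)$ is a principal series $\pi(\chi_1,\chi_2)$, of conductor
$a(\chi_1)+a(\chi_2)$, or a twist $\St\otimes\chi$ of Steinberg, of
conductor $\max(1,2a(\chi))$, or a supercuspidal, of conductor at least
$2$. The first two belong to $\Aa_p$ when $\chi_1\chi_2=1$ and
$\chi^2=1$ respectively. The twists of $\St$ in $\Aa_p$ are defined over
$\Q$, so they are fixed by $\Aut(\C)$.

Let $K_0(p^r)=\{g\in\GL_2(\Z_p): p^r\mid g_{21}\}$, let $I_p$ be the
image of $K_0(p)$ in $G(\Q_p)$, and put
\[
  K_p=G(\Z_p),\qquad
  w_p=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right),\qquad
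  K_p'=I_p\cup w_pI_p .
\]
We use the following standard results.

\begin{thm}\label{thm:local}\leavevmode
  \begin{enumerate}[\rm(a)]
  \item {\rm(Casselman \cite{Cas})} Let $\pi$ be an infinite-dimensional
    irreducible smooth representation of $\GL_2(\Q_p)$ with central
    character $\omega$, and let $r\ge a(\omega)$. The vectors on which
    $K_0(p^r)$ acts by $g\mapsto\omega(g_{22})$ (trivially, if $r=0$)
    form a space of dimension $\max(0,r+1-a(\pi))$.
  \item {\rm(Tunnell \cite[Proposition 3.4]{Tun})} If this $\pi$ is not
    a principal series, then $a(\pi)\ge2a(\omega)$. For any
    $\pi\in\Aa_p$ and any character $\chi$ with $2a(\chi)\ne a(\pi)$, we
    have $a(\pi\otimes\chi)=\max(a(\pi),2a(\chi))$.
  \item {\rm(Kutzko, see \cite[\S15]{BH})} Every supercuspidal in
    $\Aa_p$ is compactly induced from a finite-dimensional smooth
    representation of $K_p$ or of $K_p'$.
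  \item {\rm(Local Langlands correspondence \cite[\S\S33--35]{BH})}
    There is an injection $\pi\mapsto\tau(\pi)$ from $\Aa_p$ to the
    two-dimensional Weil--Deligne representations of determinant one,
    which respects conductors and quadratic twists. It sends
    $\pi(\chi,\chi^{-1})$ to $\chi\oplus\chi^{-1}$, and maps the
    supercuspidals onto those which are irreducible under the Weil
    group. For odd $p$ the latter are all induced from quadratic
    extensions. The map $\pi\mapsto\tau(\pi)\otimes|\cdot|^{-1/2}$
    commutes with $\Aut(\C)$.
  \end{enumerate}
\end{thm}

Outside the supercuspidal case, (b) is immediate from the conductor
formulas above.

If $\pi\in\Aa_p$ has conductor $n$, its $K_0(p^n)$-fixed vectors form a
line. The involution
$\left(\begin{smallmatrix}0&1\\p^n&0\end{smallmatrix}\right)$ acts on
this line by the \emph{Atkin--Lehner sign} $\lambda(\pi)=\pm1$. Directly
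from the definition,
\begin{equation}\label{eq:sign}
  \lambda(\sigma\pi)=\lambda(\pi)\quad(\sigma\in\Aut(\C)),\qquad
  \lambda(\pi\otimes\eta)=(-1)^n\lambda(\pi).
\end{equation}
In particular $\pi$ and $\pi\otimes\eta$ are not Galois conjugate when
$n$ is odd.

\begin{dfn}
  Two elements of $\Aa_p$ lie in the same \emph{local class} if they are
  equal, or if they are principal series $\pi(\chi,\chi^{-1})$ and
  $\pi(\mu,\mu^{-1})$ with $\mu=\chi^{\pm1}$ on $\Z_p^\times$. We let
  $\LC(p^n)$ be the number of Galois orbits of local classes of
  conductor $n$.
\end{dfn}

This makes sense because the conductor is constant on a class and
$\Aut(\C)$ permutes the classes. Quadratic twists also permute them, and
commute with $\Aut(\C)$.

\subsection{Counting Galois orbits of local classes}

Put $s_p=\sigma_0(p-1)+\sigma_0(p+1)$, where $\sigma_0$ counts positive
divisors.

\begin{thm}\label{thm:count}
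  The number $\LC(p^n)$ equals the entry of Table~\ref{table:LC} if $p$
  is odd, and is at least that entry if $p=2$.
\end{thm}

\begin{table}[h]
\begin{tabular}{||c||c|c|c|c|c|c|c|c|c||}
\hline
$n$&$0$&$1$&$2$&$3$&$4$&$5$&$6$&odd $\ge7$&even $\ge8$\\
\hline
$p\ge5$&$1$&$2$&$s_p-1$&$4$&$s_p$&$4$&$s_p$&$4$&$s_p$\\
\hline
$p=3$&$1$&$2$&$4$&$4$&$5$&$8$&$5$&$8$&$5$\\
\hline
$p=2$&$1$&$2$&$1$&$2$&$6$&$4$&$16$&$8$&$12$\\
\hline
\end{tabular}
\medskip
\caption{Galois orbits of local classes of conductor $n$.}
\label{table:LC}
\end{table}

For $n=0$ there is one class, and for $n=1$ there are $\St$ and
$\St\otimes\eta$. For larger $n$ we need induced representations.

Let $E/\Q_p$ be a quadratic extension, with character $\epsilon_E$, and
put $d=a(\epsilon_E)$. Let $X_E$ be the set of characters $\theta$ of
$E^\times$ that restrict to $\epsilon_E$ on $\Q_p^\times$. This is the
condition for the induced Weil representation $\Ind\theta$ to have
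determinant one. Such a $\theta$ has finite order, and its conjugate
over $\Q_p$ is $\theta^{-1}$. So $\Ind\theta$ is irreducible exactly
when $\theta^2\ne1$. It then corresponds to a supercuspidal
$\pi_\theta$, which we say \emph{comes from} $E$, and which determines
the pair $\{\theta,\theta^{-1}\}\subset X_E$. The conductor of
$\Ind\theta$ is $2a(\theta)$ if $d=0$, and $a(\theta)+d$ otherwise. An
odd conductor forces irreducibility, since $\chi\oplus\chi^{-1}$ has
even conductor.

Two observations will be used repeatedly.
\begin{itemize}
\item A supercuspidal $\pi$ comes from $E$ if and only if
  $\pi\otimes\epsilon_E\simeq\pi$, by Clifford theory. So this property
  is Galois invariant, and if $\pi$ comes from two fields then it also
  comes from the third quadratic subfield of their compositum.
\item For fixed $E$, the Galois orbits of the $\pi_\theta$ correspond
  bijectively to those of the characters
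  $\vartheta=\theta\,|\Norm(\cdot)|^{-1/2}$. This follows from
  Theorem~\ref{thm:local}(d), because replacing $\theta$ by
  $\theta^{-1}$ replaces $\vartheta$ by its complex conjugate. Note that
  $\vartheta=\theta$ on $\Om_E^\times$.
\end{itemize}

\begin{lemma}\label{lem:unram}
  Let $m\ge2$ if $p$ is odd, and $m\ge4$ if $p=2$. In conductor $2m$,
  the classes of principal series and the supercuspidals coming from the
  unramified extension together form $s_p$ Galois orbits if $p$ is odd,
  and six if $p=2$.
\end{lemma}

\begin{proof}
  We must count the orbits of characters of conductor $m$ of
  $A=\Z_p^\times$ and of $A=\Om_E^\times/\Z_p^\times$, where $E$ is
  unramified, omitting quadratic characters in the second case. Put
  $e=1$ for odd $p$ and $e=2$ for $p=2$. Let $B\subset A$ be the image
  of the units congruent to $1$ modulo $p^e$. The logarithm shows that
  $B\simeq\Z_p$, and that a character has conductor $m$ exactly when its
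  restriction to $B$ has order $p^{m-e}$. This order exceeds $2$, so
  nothing is omitted.

  We have $A=C\times B$ with $C$ cyclic. For odd $p$, the group $C$ is
  the image of the roots of unity, of order $p-1$ or $p+1$. For $p=2$ it
  is $\langle-1\rangle$ or $\langle\zeta_3,\sqrt{-3}\rangle$, of order
  $2$ or $6$. In each case $\Q(\zeta_{|C|})$ and $\Q(\zeta_{p^{m-e}})$
  are linearly disjoint. Hence an orbit is specified by the order of the
  restriction to $C$, and there are $\sigma_0(|C|)$ orbits.
\end{proof}

For odd $p$ there are two ramified extensions, both with $d=1$. For
$p=2$ there are two with $d=2$, namely $\Q_2(\sqrt{-1})$ and
$\Q_2(\sqrt3)$, and four with $d=3$. Write $U^j=1+\mathfrak p_E^j$.

\begin{lemma}\label{lem:ram}
  Let $E$ be ramified. The conductors occurring in $X_E$ are $2d-1$ and
  the numbers $2m$ with $m\ge d$, and $2(p-1)p^{m-1}$ characters have
  conductor $2m$. Thus the odd conductors $n$ of supercuspidals coming
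  from $E$ are all $n\ge3$ if $d=1$, only $n=5$ if $d=2$, and all
  $n\ge9$ if $d=3$. A supercuspidal of odd conductor comes from at most
  one field.
\end{lemma}

\begin{proof}
  For $j\ge1$ we have $U^j\cap\Q_p^\times=1+p^{\lceil j/2\rceil}\Z_p$,
  and therefore $[E^\times:\Q_p^\times U^j]=2p^{\lfloor j/2\rfloor}$.
  The number of $\theta\in X_E$ trivial on $U^j$ is this index if
  $j\ge2d-1$, and zero otherwise. Every $\theta\in X_E$ is ramified, so
  the assertions on conductors follow.

  Suppose a representation of odd conductor comes from two fields. It
  then comes from the third one, and by the list above all three are
  ramified with the same $d$. But the product of two quadratic
  characters of $\Q_p^\times$ of conductor $d$ has smaller conductor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count} for odd $p$]\leavevmode

  \noindent$\bullet$ {\bf Even $n\ge4$.} Neither twists of Steinberg nor
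  ramified extensions contribute, so Lemma~\ref{lem:unram} applies. Note
  that $s_3=5$.

  \smallskip
  \noindent$\bullet$ {\bf $n=2$.} There are two twists of Steinberg. The
  nontrivial characters of $\F_p^\times$ give $\sigma_0(p-1)-1$ orbits
  of principal series classes. A supercuspidal of conductor $2$ has a
  tame parameter, so it comes from the unramified extension. The
  characters of $\F_{p^2}^\times/\F_p^\times$ of order greater than $2$
  give $\sigma_0(p+1)-2$ such orbits. The total is $s_p-1$.

  \smallskip
  \noindent$\bullet$ {\bf $n=2m+1\ge3$.} Each representation comes from
  exactly one ramified $E$. Put $P=U^1/(1+p\Z_p)$. A character of $P$
  extends to exactly two elements of $X_E$. If its conductor is $2m$,
  these give a pair $\pi$, $\pi\otimes\eta$, which are not conjugate by
  \eqref{eq:sign}. So $E$ contributes twice the number of orbits of
  characters of $P$ of conductor $2m$.

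  The finitely generated $\Z_p$-module $P$ has rank one, and the image
  of $U^j$ in it has index $p^{\lfloor j/2\rfloor}$. It embeds in
  $E^\times$ by $x\mapsto x/\bar x$. If $\zeta_p\notin E$ it follows
  that $P\simeq\Z_p$. The characters in question are then those of order
  $p^m$, and they form one orbit.

  Otherwise $E=\Q_3(\sqrt{-3})$ and $P=\langle\zeta_3\rangle\times P'$,
  where $P'=(1+3\Om_E)/(1+3\Z_3)\simeq\Z_3$. For $m=1$ we get the two
  nontrivial characters of $P/P'$, hence one orbit. For $m\ge2$ we get
  the $3\varphi(3^{m-1})$ characters whose restriction to $P'$ has order
  $3^{m-1}$. They all have order $3^{m-1}$, so they form three orbits.
  The total is $2+6$ when $p=3$ and $n\ge5$, and $2+2$ otherwise.
\end{proof}

\subsection{The case $p=2$}

\begin{proof}[Proof of Theorem~\ref{thm:count} for $p=2$]\leavevmode

  \noindent$\bullet$ {\bf $n=2$.} A cubic character of $\F_4^\times$
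  gives a supercuspidal coming from the unramified extension.

  \smallskip
  \noindent$\bullet$ {\bf $n=5$, and odd $n\ge9$.} By
  Lemma~\ref{lem:ram} there are two, respectively four, fields that
  contribute, and their contributions are disjoint. Each gives at least
  two orbits by \eqref{eq:sign}.

  \smallskip
  \noindent$\bullet$ {\bf $n=3,7$.} There are newforms of weight $2$
  with rational coefficients in levels $24$ and $128$ \cite{Cre}. Their
  components at $2$ have conductors $3$ and $7$ and are fixed by
  $\Aut(\C)$ (see Theorem~\ref{thm:global}). The first gives two orbits
  by \eqref{eq:sign}. The second is a supercuspidal that comes from no
  quadratic field, by Lemma~\ref{lem:ram}. So its twists by the eight
  characters of $\Q_2^\times/\Q_2^{\times2}$ are distinct. Each twist is
  fixed by $\Aut(\C)$, and has conductor $7$ by
  Theorem~\ref{thm:local}(b).

  \smallskip
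  \noindent$\bullet$ {\bf $n=4,6$.} Twisting by a quadratic character of
  conductor $n/2$ sends the orbits of conductor less than $n$
  injectively to orbits of conductor $n$, again by
  Theorem~\ref{thm:local}(b). Hence
  \[
    \LC(2^4)\ge1+2+1+2=6,\qquad \LC(2^6)\ge1+2+1+2+6+4=16.
  \]

  \noindent$\bullet$ {\bf $n=2m+2\ge8$.} Lemma~\ref{lem:unram} gives six
  orbits. Let $E=\Q_2(s)$ with $s^2=-1$ or $3$, and let $\theta$ be one
  of the $2^m$ elements of $X_E$ of conductor $2m$. Since $-s^2$ is a
  norm, $\theta(s)^2=\epsilon_E(-1)=-1$, so $\theta^2$ is ramified. Thus
  $\pi_\theta$ is defined, and
  $\theta\cdot(\eta\circ\Norm)\ne\theta^{\pm1}$, which means that
  $\pi_\theta\otimes\eta\not\simeq\pi_\theta$. So $\pi_\theta$ does not
  come from the unramified field, nor therefore from the other field
  with $d=2$. We may then add the contributions of the two fields to the
  six orbits already found.

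  We have $\Om_E^\times=\langle s\rangle(1+2\Om_E)$ and
  $(1+2\Om_E)^{2^{m-1}}\subset1+2^m\Om_E=U^{2m}$. As $m\ge3$, it follows
  that $\theta^{2^{m-1}}=1$ on $\Om_E^\times$. The uniformizer
  $\varpi=1+s$ satisfies $\varpi^2=2u$ with $u$ a unit, so
  \[
    \vartheta(\varpi)^2=\pm2\,\theta(u).
  \]
  Since $\sqrt2\in\Q(\zeta_8)$, the values of $\vartheta$ lie in
  $\Q(\zeta_{2^m})$. Its orbit has at most $2^{m-1}$ elements, and $E$
  contributes at least two orbits.

  If $s^2=-1$ then $u=s$ and $\vartheta(\varpi)^2=\pm2i=(1\pm i)^2$. Now
  the values of $\vartheta$ lie in $\Q(\zeta_{2^{m-1}})$, and $E$
  contributes at least four orbits. The total is at least $6+2+4=12$.
\end{proof}

\section{Classes from modular forms}\label{sec:forms}

Let $G(\Q)^+$ be the subgroup of $G(\Q)$ of positive determinant. It
acts by $\gamma h=h|_k\gamma^{-1}$ on the space of all weight $k$ cusp
forms for subgroups of finite index in $\SL_2(\Z)$, the slash operator
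being normalized so that scalars act trivially. Let $\Ss_k$ consist of
the functions $F$ from $G(\Af)$ to this space which are right invariant
under some open subgroup and satisfy $F(\gamma g)=\gamma F(g)$ for
$\gamma\in G(\Q)^+$. The group $G(\Af)$ acts on $\Ss_k$ by right
translation. We recall the usual dictionary; see \cite[\S5]{Gel},
\cite{Cas} and \cite{Sch}, and \cite{Wal} for the last assertion.

\begin{thm}\label{thm:global}
  We have $\Ss_k\simeq\bigoplus_f\bigotimes'_p\pi_{f,p}$ with
  $\pi_{f,p}\in\Aa_p$, where $f$ runs over the newforms of weight $k$,
  trivial character and any level. The level of $f$ is
  $\prod_pp^{a(\pi_{f,p})}$, and its Atkin--Lehner eigenvalue at $p$ is
  $\lambda(\pi_{f,p})$. For $\sigma\in\Aut(\C)$ we have
  $\pi_{\sigma f,p}\simeq\sigma\pi_{f,p}$.
\end{thm}

So the Galois orbit of the class of $\pi_{f,p}$ depends only on the
Galois orbit of $f$. Let us compare this invariant with those of
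\cite{DPT}.

The \emph{inertial type} of $\pi\in\Aa_p$ is the restriction of
$\tau(\pi)$ to inertia, together with its monodromy. The conductors of
the quadratic twists of $\pi$ depend only on the Galois orbit $t$ of its
type. Among the Dirichlet characters of order at most two that are
unramified outside $p$, fix one, $\psi_t$, which makes this conductor
least, taking $\psi_t=1$ when possible. (If there are several, any
choice will do.) The \emph{minimal Atkin--Lehner sign} of $\pi$ is
$\lambda(\pi\otimes\psi_t)$, where $\psi_t$ is viewed as a character of
$\Q_p^\times$.

\begin{dfn}
  A sign $\epsilon$ is \emph{compatible} with $t$ if it is the minimal
  Atkin--Lehner sign of some $\pi\in\Aa_p$ whose type lies in $t$. The
  number of compatible pairs $(t,\epsilon)$ of conductor $n$ is
  $\LO(p^n)$.
\end{dfn}

In \cite{DPT} compatibility is expressed through a case by case list of
these signs. We do not need the list.

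\begin{lemma}\label{lem:LO}
  $\LO(p^n)\le\LC(p^n)$.
\end{lemma}

\begin{proof}
  The type and the minimal sign are constant on a local class. This is
  clear for a class with one element, and for principal series it
  follows from $\lambda(\pi(\chi,\chi^{-1}))=\chi(-1)$ (see \cite{Sch}).
  By Theorem~\ref{thm:local}(d) and \eqref{eq:sign}, conjugate classes
  give the same pair $(t,\epsilon)$. So the Galois orbits of classes of
  conductor $n$ map onto the compatible pairs.
\end{proof}

\section{Existence of newforms with prescribed local classes}
\label{sec:existence}

\begin{thm}\label{thm:existence}
  Let $N\ge1$, and for each $p\mid N$ let $c_p$ be a local class of
  conductor $v_p(N)$. There is a constant $C>0$ such that the number of
  non-CM newforms $f$ of level $N$ and weight $k$ with
  $\pi_{f,p}\in c_p$ for all $p\mid N$ is $Ck+O(1)$.
\end{thm}

Implied constants are independent of the even weight $k$. The proof uses
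one global lemma and one local lemma. For a discrete subgroup
$\Gamma\subset\PSL_2(\R)$ of finite covolume, let $\area(\Gamma)$ be the
hyperbolic area of the quotient of the upper half plane. The classical
dimension formula \cite[Theorems 2.20 and 2.24]{Shi} gives
\begin{equation}\label{eq:dim}
  \dim S_k(\Gamma)=\frac{\area(\Gamma)}{4\pi}\,k+O(1).
\end{equation}

\begin{lemma}\label{lem:normal}
  Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma$, and
  let $\rho$ be a finite-dimensional representation of
  $H=\Gamma/\Gamma'$. Then
  \[
    \dim\Hom_H(\rho,S_k(\Gamma'))=\dim\rho\cdot\dim S_k(\Gamma)+O(1).
  \]
\end{lemma}

\begin{proof}
  Let $L\subset L'$ be the function fields of the compact curves
  attached to $\Gamma$ and $\Gamma'$. The extension is Galois with group
  $H$, so it has a normal basis $(hu)_{h\in H}$, with $u\in L'$. Put
  \[
    V_k=\{f\in S_k(\Gamma): uf\in S_k(\Gamma')\}.
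  \]
  A pole of $u$ of order $e$, at a cusp or elsewhere, imposes at most
  $e$ linear conditions on $f$. So $\dim V_k=\dim S_k(\Gamma)+O(1)$. The
  map
  \[
    \C[H]\otimes V_k\longrightarrow S_k(\Gamma'),\qquad h\otimes f\longmapsto (hu)f,
  \]
  is $H$-equivariant. It is injective, because a relation
  $\sum_h(hu)f_h=0$, divided by a nonzero $f_{h_0}$, would be a linear
  relation among the $hu$ over $L$. Its cokernel has bounded dimension
  by \eqref{eq:dim}, since $\area(\Gamma')=|H|\area(\Gamma)$. Finally
  $\dim\Hom_H(\rho,\C[H])=\dim\rho$.
\end{proof}

A \emph{test representation} at $p$ is a finite-dimensional smooth
representation $\rho$, possibly zero, of a group $J\in\{K_p,K_p'\}$. Put
\[
  m_\rho(\pi)=\dim\Hom_J(\rho,\pi),\qquad
  \deg\rho=\begin{cases}\dim\rho&\text{if }J=K_p,\\
    \frac{p+1}2\dim\rho&\text{if }J=K_p'.\end{cases}
\]

\begin{lemma}\label{lem:test}
  For every local class $c$ there are test representations $\rho,\rho'$
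  with $\deg\rho>\deg\rho'$ such that $m_\rho-m_{\rho'}$ is the
  characteristic function of $c$ on $\Aa_p$.
\end{lemma}

\begin{proof}\leavevmode

  \noindent$\bullet$ {\bf Supercuspidal.} Let the element of $c$ be
  compactly induced from $\rho$, as in Theorem~\ref{thm:local}(c), and
  take $\rho'=0$. The claim is Frobenius reciprocity together with
  Schur's lemma.

  \smallskip
  \noindent$\bullet$ {\bf Principal series.} Let
  $\pi(\chi,\chi^{-1})\in c$ and $r=a(\chi^2)$. Consider the character
  $g\mapsto\chi(g_{22})^2\chi(\det g)^{-1}$ of $K_0(p^r)$, the first
  factor being omitted if $r=0$. It is trivial on scalars. Let $\rho$ be
  its induction to $K_p$, and take $\rho'=0$. Frobenius reciprocity and
  Theorem~\ref{thm:local}(a), applied to $\pi\otimes\chi$, give
  \[
    m_\rho(\pi)=\max(0,\,r+1-a(\pi\otimes\chi)).
  \]
  If $\pi$ is not a principal series then
  $a(\pi\otimes\chi)\ge\max(1,2r)>r$ by Theorem~\ref{thm:local}(b). If
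  $\pi=\pi(\mu,\mu^{-1})$ then
  $a(\pi\otimes\chi)=a(\mu\chi)+a(\mu^{-1}\chi)\ge r$. Equality holds
  exactly when one summand vanishes, that is, when $\pi\in c$.

  \smallskip
  \noindent$\bullet$ {\bf Steinberg.} Tensoring $\rho$ and $\rho'$ with
  a quadratic character of the determinant reduces us to $c=\{\St\}$.
  Let $\rho$ be the character of $K_p'/I_p$ with
  $\rho(w_p)=\lambda(\St)$, and let $\rho'$ be the trivial character of
  $K_p$. Then $\deg\rho=(p+1)/2>1=\deg\rho'$.

  Both multiplicities vanish in conductor at least $2$. In conductor $1$
  we have $m_{\rho'}=0$, while $m_\rho$ is $1$ on $\St$ and $0$ on
  $\St\otimes\eta$ by \eqref{eq:sign}. In conductor $0$, let $v$ span
  the $K_p$-fixed line. The vectors $v$ and $w_pv$ are independent,
  because $K_p$ and $w_p$ generate $G(\Q_p)$. So they form a basis of
  the two-dimensional space of $I_p$-fixed vectors, and $w_p$ exchanges
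  them. Hence $m_\rho=m_{\rho'}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
  Choose any test representations $\rho_p$, of groups $J_p$, for
  $p\mid N$. For $p\nmid N$ let $\rho_p$ be the trivial character of
  $J_p=K_p$. Put $J=\prod_pJ_p$, $\rho=\bigotimes_p\rho_p$ and
  $\Gamma=G(\Q)^+\cap J$. Let $M$ be the product of the primes with
  $J_p=K_p'$. Then $\Gamma$ is the extension of $\Gamma_0(M)/\{\pm1\}$
  by all its Atkin--Lehner involutions, so
  \[
    \area(\Gamma)=\frac\pi3\prod_{p\mid M}\frac{p+1}2 .
  \]
  Let $\Gamma'$ be the kernel of $\rho$ on $\Gamma$, which has finite
  index. Strong approximation gives $G(\Af)=G(\Q)^+J$. Therefore
  evaluation at $1$ is an isomorphism
  \[
    \Hom_J(\rho,\Ss_k)\simeq\Hom_{\Gamma/\Gamma'}(\rho,S_k(\Gamma')).
  \]
  Its inverse sends $\ell$ to $v\mapsto F_v$, where
  $F_v(\gamma j)=\gamma\,\ell(\rho(j)v)$. By Theorem~\ref{thm:global},
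  Lemma~\ref{lem:normal} and \eqref{eq:dim}, taking dimensions gives
  \begin{equation}\label{eq:mult}
    \sum_f\prod_{p\mid N}m_{\rho_p}(\pi_{f,p})
    =\frac k{12}\prod_{p\mid N}\deg\rho_p+O(1),
  \end{equation}
  where $f$ runs over the newforms of weight $k$ and trivial character
  that are unramified outside $N$.

  Now let $\rho_p,\rho_p'$ be attached to $c_p$ by Lemma~\ref{lem:test}.
  Expand $\prod_{p\mid N}(m_{\rho_p}-m_{\rho_p'})$ and apply
  \eqref{eq:mult} to each term. The number of $f$ with
  $\pi_{f,p}\in c_p$ for all $p\mid N$ is
  \[
    \frac k{12}\prod_{p\mid N}(\deg\rho_p-\deg\rho_p')+O(1).
  \]
  Each factor is positive, and all these forms have level exactly $N$.

  It remains to remove the CM forms. A CM newform of level $N$ and
  weight $k$ is attached to a Hecke character of an imaginary quadratic
  field of discriminant $D$, with infinity type $z^{k-1}$ and with
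  conductor $\mathfrak m$ satisfying $|D|\Norm(\mathfrak m)=N$
  \cite[\S\S3--4]{Rib}. There are finitely many pairs $(D,\mathfrak m)$.
  For each pair, two such characters differ by a character of the ray
  class group modulo $\mathfrak m$. So there are $O(1)$ CM newforms.
\end{proof}

\begin{remark}
  A class determines a type and a sign, so Theorem~\ref{thm:existence}
  contains the existence theorem of \cite[\S3]{DPT}, and extends it to
  all levels as expected there.
\end{remark}

\begin{thm}\label{thm:main}
  For every $N\ge1$ there is a $k_0$ such that for all even $k\ge k_0$
  \[
    \prod_{p\mid N}\LO(p^{v_p(N)})\le\prod_{p\mid N}\LC(p^{v_p(N)})\le\NCM(N,k).
  \]
  In particular $\NCM(N,k)$ is at least the product of the corresponding
  entries of Table~\ref{table:LC}.
\end{thm}

\begin{proof}
  The first inequality is Lemma~\ref{lem:LO}. For the second, choose at
  each $p\mid N$ one class in every Galois orbit of conductor $v_p(N)$.
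  There are finitely many resulting tuples $(c_p)_{p\mid N}$. Indeed,
  degrees lie in $\frac12\Z$, so the constants $C$ found above are
  bounded away from zero, and their sum is finite by \eqref{eq:dim} for
  $\Gamma_0(N)$. By Theorem~\ref{thm:existence}, for large $k$ every
  tuple is realized by a non-CM newform of level $N$ and weight $k$. By
  Theorem~\ref{thm:global}, forms realizing different tuples are not
  conjugate.
\end{proof}

\begin{example}
  For $N=256$ the bound of \cite{DPT} is $\LO(2^8)=10$, while the
  computations reported there show twelve non-CM orbits. The excess
  occurs among the forms whose component at $2$ comes from
  $\Q_2(\sqrt{-1})$, where four orbits appear and two were predicted.
  The last step in the proof of Theorem~\ref{thm:count} gives four
  orbits for this field. Thus $\NCM(2^n,k)\ge12$ for every even $n\ge8$
  and all large $k$. As $\LO(2^n)=10$ for these $n$ by \cite{DPT}, the
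  question raised there of whether \eqref{eq:DPT} is an equality has a
  negative answer in these levels.
\end{example}

\section{Possible extensions}

The proof of Theorem~\ref{thm:main} bounds $\NCM(N,k)$ from below by the
number of orbits of $\Aut(\C)$ acting simultaneously on the tuples
$(c_p)_{p\mid N}$. As observed for types in \cite{DPT}, this number can
exceed the product of the local counts. Whether it equals $\NCM(N,k)$
for large $k$ is a question in the spirit of Maeda's conjecture, on
which the present method says nothing. Lower bounds for quadratic
Nebentypus are studied in \cite{BDDMM}; we have not tried to adapt the
argument to that setting.

\end{document}
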